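\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}(4,\R)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\zb}{{\bar z}}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Applicability of elliptic Lagrangian surfaces]
{Applicability of Elliptic Lagrangian Surfaces\\ via a Closed One-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lagrangian surfaces; affine symplectic geometry; applicability;
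Fubini cubic form; quadratic differentials}
\subjclass[2020]{53A15; 53D12; 53A07}

\begin{document}

\begin{abstract}
Musso and Nicolodi characterized the elliptic Lagrangian surfaces in affine
symplectic four-space that are not determined by their Fubini cubic form.
We give a short, self-contained proof of their theorem. Two surfaces with
the same cubic form are compared through the symplectic matrix that matches
their first and second derivatives, and the theorem reduces to computing the
exterior derivative of one explicit 1-form. No frame reductions or
integrability equations are needed.
\end{abstract}

\maketitle

\section{Introduction}

The lowest order invariant of a Lagrangian submanifold under affine
symplectic transformations is a cubic form, studied by McKay \cite{McKay}
(cf.\ \cite{Craizer,MH} for related work in dimension four). For elliptic
Lagrangian surfaces in $\R^4$, Musso and Nicolodi \cite{MN} determined when
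this form fails to fix the surface up to congruence. The purpose of this
paper is to give a simpler proof of their result.

An elliptic Lagrangian immersion $f:M\to\R^4$ of a simply connected surface
induces on $M$ a complex structure, a cubic differential $\cF$ (the
\emph{Fubini cubic form}) and a quadratic differential $\cH$ (the
\emph{normalized Hopf differential}). It is \emph{applicable} if some
immersion not congruent to $f$ has the same $\cF$. The theorem of
\cite[Section~4.2]{MN} says that this happens exactly when there is a
holomorphic quadratic differential $\cQ\not\equiv0$ such that $\cH$ and
$\cQ$ are linearly dependent over $\R$ at every point.

The proof in \cite{MN}, which is the only one we know, begins with a full
surface theory. Four successive frame reductions produce three invariant
functions; their integrability equations are derived; and an existence and
uniqueness theorem is proved. The cases $\cH\equiv0$ and $\cH\not\equiv0$
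are then treated separately, using uniformization and a cocycle argument.
All of these steps can be omitted if one compares the two immersions
directly. If $f$ and $\tf$ have the same cubic form, then at each point a
unique symplectic matrix $D$ takes the first and second derivatives of $f$
to those of $\tf$. Linear algebra leaves a single unknown in $D^{-1}dD$,
namely a quadratic differential $\cQ$. The Maurer--Cartan equation for
$D^{-1}dD$ is linear in $\cQ$, and it is the condition in the theorem.

The use of a closed 1-form with values in abelian subalgebras comes from the
theory of isothermic surfaces. It is due to Burstall and Calderbank
(cf.\ \cite{BC}), and was extended to symmetric $R$-spaces, Lagrangian
Grassmannians included, by Burstall, Donaldson, Pedit and Pinkall
\cite{BDPP}. Pember \cite{Pember} used such forms to recover the classical
deformability theorems of projective, conformal and Lie sphere geometry.
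That the Gauss map of an applicable immersion is isothermic was observed in
\cite{MN}. Our way of computing, with derivatives in a fixed complex
coordinate, follows Burstall, Pedit and Pinkall \cite{BPP}. We borrow these
ideas and apply them to $f$ itself, but use no result from these papers.

Section~\ref{s:pre} fixes the terminology. In Section~\ref{s:coord} we
express $\cF$ and $\cH$ through the single function $\Omega(f_z,f_{zz})$,
and check that the formulas agree with the definitions of \cite{MN}.

In Section~\ref{s:app}, Lemma~\ref{l:closed} computes the exterior
derivative of the 1-form attached to a quadratic differential, and
Theorem~\ref{t:main} is the applicability theorem. Its proof also
parametrizes all immersions with a given cubic form and identifies them
with the second order deformations of any one of them.
Section~\ref{s:ex} illustrates the construction with two examples.

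\section{Preliminaries}\label{s:pre}

\subsection{Affine symplectic four-space}

Let $\Omega(X,Y)=X^1Y^3+X^2Y^4-X^3Y^1-X^4Y^2$ on $\R^4$, extended
bilinearly to $\C^4$. Orthogonality always refers to $\Omega$. The Lie
algebra $\mathfrak{sp}(4,\C)$ consists of the matrices $A$ with
$\Omega(AX,Y)=-\Omega(X,AY)$, so the image of such a matrix is orthogonal
to its kernel.

Throughout, $M$ is a connected, oriented surface, assumed simply connected
as in \cite[Section~3.1]{MN}. All maps are smooth. Two maps
$f,\tf:M\to\R^4$ are \emph{congruent} if $\tf=Bf+b$ with constant $B\in\Sp$
and $b\in\R^4$.

We use the Cartan--Darboux theorem (cf.\ \cite{Griffiths}) in the following
form: an $\mathfrak{sp}(4,\R)$-valued 1-form $\xi$ on $M$ equals
$D^{-1}dD$ for some $D:M\to\Sp$ if and only if $d\xi+\xi\wedge\xi=0$, and
$D$ is then unique up to a constant left factor.

\subsection{Lagrangian immersions}

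An immersion $f:M\to\R^4$ is \emph{Lagrangian} if $f^*\Omega=0$, that is,
if each of its tangent planes $T$ satisfies $T=T^\perp$. Differentiating
$\Omega(f_u,f_v)=0$, where $u,v,w$ range over local coordinates, shows that
\begin{equation}\label{e:sym}
 \Omega(f_u,f_{vw})\ \text{ is symmetric in } u,v,w.
\end{equation}
Given a local basis $X_1,X_2$ of $T$, form the symmetric matrix of 1-forms
$\gamma=\big(\Omega(X_j,dX_k)\big)$ and the quadratic form
$g=-\det\gamma$. A change of basis with matrix $P$, real or complex,
replaces $\gamma$ by ${}^tP\gamma P$ and multiplies $g$ by $(\det P)^2$.
For real bases, $g$ represents the pull-back, by the Gauss map, of the
conformal Lorentz structure of the Lagrangian Grassmannian.

\begin{definition}[\cite{MN}]
A Lagrangian immersion is \emph{elliptic} if its Gauss map is a spacelike
immersion, that is, if $g$ is positive definite. The conformal class of $g$
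and the orientation then define the \emph{induced complex structure} on $M$.
\end{definition}

\section{Elliptic Lagrangian immersions in a complex coordinate}
\label{s:coord}

\subsection{The second derivatives}

For a Lagrangian immersion $f$ and a complex coordinate $z=x+iy$, put
\[
 F=\Omega(f_z,f_{zz}),\qquad G=\Omega(f_z,f_{z\zb}).
\]

\begin{lemma}\label{l:elliptic}
A Lagrangian immersion $f$ of a Riemann surface is elliptic and induces the
given complex structure if and only if, in every holomorphic coordinate,
$G=0$ and $F$ has no zeros.
\end{lemma}

\begin{proof}
The change from $f_x,f_y$ to $f_z,f_\zb$ has determinant $i/2$. Hence, by
\eqref{e:sym}, the form $g$ of the basis $f_x,f_y$ is given by
\begin{align*}
 \tfrac14 g&=(F\,dz+G\,d\zb)(\bar G\,dz+\bar F\,d\zb)-(G\,dz+\bar G\,d\zb)^2\\
 &=\big(|F|^2-|G|^2\big)|dz|^2+2\re\big((F\bar G-G^2)\,dz^2\big).
\end{align*}
This is a positive multiple of $|dz|^2$ if and only if $|F|>|G|$ and
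$F\bar G=G^2$. These two conditions amount to $G=0$ and $F\neq0$.
\end{proof}

From now on $f$ is elliptic and $z$ is a local holomorphic coordinate for
the induced complex structure.

\begin{lemma}\label{l:basis}
The immersion $f$ satisfies
\begin{equation}\label{e:laplace}
 f_{z\zb}=af_z+\bar af_\zb,\qquad\text{where}\quad a=\frac{F_\zb}{2F}.
\end{equation}
Moreover, the vectors
\begin{equation}\label{e:basis}
 f_z,\quad f_{zz},\quad f_\zb,\quad f_{\zb\zb}
\end{equation}
form a basis of $\C^4$ in which the first two are orthogonal to the last
two. In particular, the matrix of $\Omega$ in this basis depends only on $F$.
\end{lemma}

\begin{proof}
By \eqref{e:sym}, the equation $G=0$ and its conjugate give
$\Omega(f_\zb,f_{zz})=\Omega(f_z,f_{\zb\zb})=0$ and
$f_{z\zb}\in T^\perp=T$. As $f_{z\zb}$ is real, it equals
$af_z+\bar af_\zb$ for some function $a$. Therefore
$f_{zz\zb}\equiv af_{zz}$ modulo $f_z,f_\zb$. Differentiating
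$\Omega(f_z,f_{zz})=F$ and $\Omega(f_\zb,f_{zz})=0$ with respect to $\zb$,
we obtain
\[
 F_\zb=aF+aF,\qquad \Omega(f_{\zb\zb},f_{zz})=0.
\]
Thus the only nonzero pairings among the vectors \eqref{e:basis} are
$\pm F$ and $\pm\bar F$, within the first and the second pair
respectively. The matrix of pairings is invertible, so the vectors are
independent.
\end{proof}

\subsection{The Fubini cubic form and the Hopf differential}

In another holomorphic coordinate $w$ we have $f_w=z'f_z$ and
$f_{ww}=z'^2f_{zz}+z''f_z$, where $z'=dz/dw$. So $F$ is multiplied by
$z'^3$, and $F_\zb$ by $z'^2|z'|^2$. The following forms are therefore
defined on all of $M$.

\begin{definition}\label{d:FH}
The \emph{Fubini cubic form} and the \emph{normalized Hopf differential} of
$f$ are
\[
 \cF=2F\,dz^3,\qquad \cH=|2F|^{-2/3}F_\zb\,dz^2 .
\]
\end{definition}

The rest of this section only confirms that these are the forms of
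\cite{MN}, where they are introduced as follows. Take a symplectic frame
$X_1,\dots,X_4$ along $f$ with
\[
 df=\tau^1X_1+\tau^2X_2,\quad \tau^1\wedge\tau^2<0,\qquad
 dX_k=\sum_{j=1}^2\big(\alpha^j_kX_j+\gamma^j_kX_{j+2}\big)\quad(k=1,2),
\]
and set
\[
 \tau=\tau^1-i\tau^2,\qquad
 \omega=\tfrac12(\gamma^1_1-\gamma^2_2)+i\gamma^2_1,\qquad
 \eta=\tfrac12(\alpha^1_1-\alpha^2_2)-\tfrac i2(\alpha^2_1+\alpha^1_2).
\]
The frame is of \emph{third order} if $\gamma^1_1+\gamma^2_2=0$ and $\eta$
is of type $(1,0)$. The two forms of \cite{MN} are then $\tau^2\omega$ and
$|\tau/\omega|^{2/3}\eta\,\omega$, where $\tau^2$ now means the square of
$\tau$.

\begin{proposition}
For every third order frame, $\tau^2\omega=\cF$ and
$|\tau/\omega|^{2/3}\eta\,\omega=\cH$.
\end{proposition}

\begin{proof}
Put $Z=X_1+iX_2$ and $W=X_3-iX_4$. Then $\Omega(Z,W)=2$, $g=|\omega|^2$, and
\[
 2\,df=\tau Z+\bar\tau\bar Z,\qquad dZ=\phi Z+\bar\eta\bar Z+\omega W
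\]
for some 1-form $\phi$. The $W$-component of $d(df)=0$ gives
$\tau\wedge\omega=0$. Since $g=|\omega|^2$ and
$\re\tau\wedge\im\tau>0$, both $\tau$ and $\omega$ are of type $(1,0)$.
Write $\tau=2\sigma\,dz$, $\omega=\mu\,dz$ and $\eta=\nu\,dz$. Then
$f_z=\sigma Z$ and $F=2\sigma^2\mu$, which is the first identity. The
$\bar Z$-component of \eqref{e:laplace} reads
$\sigma\bar\nu=\bar a\bar\sigma$. Hence
$\nu\mu=a\sigma^2\mu/|\sigma|^2=F_\zb/(4|\sigma|^2)$, and
\[
 |2\sigma/\mu|^{2/3}\nu\mu=|4\sigma^2\mu|^{-2/3}F_\zb=|2F|^{-2/3}F_\zb .
 \qedhere
\]
\end{proof}

\section{Symplectic applicability}\label{s:app}

\subsection{The 1-form of a quadratic differential}

Define a function $N$ with values in $\mathfrak{sp}(4,\C)$ by
\[
 N=\frac1F\,\Omega(f_z,\cdot\,)f_z .
\]
By Lemma~\ref{l:basis}, $N$ sends $f_{zz}$ to $f_z$ and annihilates the
other three vectors \eqref{e:basis}. To any smooth quadratic differential
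$\cQ=q\,dz^2$ we attach the $\mathfrak{sp}(4,\R)$-valued 1-form
\[
 \xi_\cQ=qN\,dz+\bar q\bar N\,d\zb .
\]
A change of coordinate divides $N$ by $z'$, so $\xi_\cQ$ is globally
defined. It vanishes only where $\cQ$ does. Its values map $\R^4$ into $T$
and annihilate $T$, whence
\begin{equation}\label{e:nil}
 \xi_\cQ\wedge\xi_\cQ=0 .
\end{equation}

As in \cite{MN}, we write $\cH\wedge_\R\cQ=0$ if $\cH$ and $\cQ$ are
linearly dependent over $\R$ at every point. By Definition~\ref{d:FH}, this
means that $q\,\overline{F_\zb}$ is real.

\begin{lemma}\label{l:closed}
The form $\xi_\cQ$ is closed if and only if $\cQ$ is holomorphic and
$\cH\wedge_\R\cQ=0$.
\end{lemma}

\begin{proof}
The form $\xi_\cQ$ is closed exactly when the matrix $(qN)_\zb$ is real.
When we differentiate $N$ using \eqref{e:laplace}, the term $2aN$ coming
from the two factors $f_z$ cancels the term $-2aN$ coming from $1/F$. What
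remains is
\[
 N_\zb=\frac{\bar a}{F}\,R,\qquad
 R=\Omega(f_z,\cdot\,)f_\zb+\Omega(f_\zb,\cdot\,)f_z=\bar R .
\]
So $\xi_\cQ$ is closed if and only if
\begin{equation}\label{e:key}
 q_\zb N-\overline{q_\zb}\,\bar N+2i\im(q\bar a/F)\,R=0 .
\end{equation}
The matrices $N,\bar N,R$ send $f_{zz}$ to $f_z$, $0$, $Ff_\zb$. Thus
\eqref{e:key} holds if and only if $q_\zb=0$ and
$q\bar a/F=q\,\overline{F_\zb}/(2|F|^2)$ is real.
\end{proof}

\subsection{Applicable immersions}

\begin{definition}[\cite{MN}]
We call $f$ \emph{applicable} if there is an elliptic Lagrangian immersion
$\tf:M\to\R^4$ that has the same Fubini cubic form as $f$ and is not
congruent to $f$.
\end{definition}

\begin{theorem}[Musso--Nicolodi]\label{t:main}
For an elliptic Lagrangian immersion $f:M\to\R^4$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $f$ is applicable;
\item[(b)] $\cH\wedge_\R\cQ=0$ for some holomorphic quadratic differential
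$\cQ\not\equiv0$ on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $\tf$ have the same cubic form as $f$ without
being congruent to it. At each point $\cF$ is the cube of a nonzero covector
of type $(1,0)$, unique up to a cube root of unity. So $\tf$ induces the
same complex structure as $f$, and has the same functions $F$ and $a$.

Let $D$ be the matrix taking the basis \eqref{e:basis} of $f$ to that of
$\tf$. It is real, it does not depend on the coordinate by the chain rule,
and it preserves $\Omega$ by Lemma~\ref{l:basis}. We thus have a map
$D:M\to\Sp$ with $d\tf=D\,df$. Equation \eqref{e:laplace} and its
$\zb$-derivative express $f_{z\zb}$ and $f_{z\zb\zb}$ in the basis
\eqref{e:basis}, with coefficients determined by the function $a$. Hence
$Df_{z\zb}=\tf_{z\zb}$ and $Df_{z\zb\zb}=\tf_{z\zb\zb}$. Differentiating
\[
 Df_z=\tf_z,\qquad Df_\zb=\tf_\zb,\qquad Df_{\zb\zb}=\tf_{\zb\zb}
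\]
with respect to $z$, we find that $A=D^{-1}D_z$ annihilates
$f_z,f_\zb,f_{\zb\zb}$. These vectors span $f_z^\perp$, and
$A\in\mathfrak{sp}(4,\C)$, so the image of $A$ lies in $\C f_z$. Writing
$Af_{zz}=qf_z$, we get $A=qN$.

Since $qN\,dz$ is the $(1,0)$-part of the real, globally defined form
$D^{-1}dD$, the differential $\cQ=q\,dz^2$ is globally defined and
$D^{-1}dD=\xi_\cQ$. By the Maurer--Cartan equation and \eqref{e:nil},
$\xi_\cQ$ is closed. By Lemma~\ref{l:closed}, $\cQ$ is holomorphic and
$\cH\wedge_\R\cQ=0$. If $\cQ$ vanished identically, $D$ would be constant
and $\tf$ would be congruent to $f$.

(b)$\Rightarrow$(a). By Lemma~\ref{l:closed} and \eqref{e:nil}, there is a
map $D:M\to\Sp$ with $dD=D\xi_\cQ$. Because $\xi_\cQ$ annihilates $T$, we
have $d(D\,df)=D\xi_\cQ\wedge df=0$, so $D\,df=d\tf$ for some
$\tf:M\to\R^4$. For the same reason,
\[
 d\tf_z=d(Df_z)=D\,df_z .
\]
Thus $D$ takes all first and second derivatives of $f$ to those of $\tf$.
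As $D$ is symplectic, $\tf$ is a Lagrangian immersion with the same
functions $F$ and $G$ as $f$. By Lemma~\ref{l:elliptic}, it is elliptic and
has Fubini cubic form $\cF$. If $\tf=Bf+b$, then $D$ and $B$ agree on the
basis \eqref{e:basis}. So $D$ is constant and $\cQ\equiv0$, contrary
to~(b).
\end{proof}

\begin{remark}
Zeros of $\cH$ and $\cQ$ need no special treatment. Simple connectivity is
used only to integrate $\xi_\cQ$ and $D\,df$, so (a) implies (b) on any
connected oriented surface.
\end{remark}

\subsection{Associated families and second order deformations}

The proof also gives the two facts discussed in the remarks of
\cite[Section~4.2]{MN}. Let $V_f$ be the real vector space of holomorphic
quadratic differentials $\cQ$ with $\cH\wedge_\R\cQ=0$.

\begin{corollary}\label{c:family}
The assignment $\tf\mapsto\cQ$ is a bijection from the set of congruence
classes of elliptic Lagrangian immersions with cubic form $\cF$ onto $V_f$.
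If $\cH\not\equiv0$, then $\dim V_f\le1$.
\end{corollary}

\begin{proof}
Two such immersions are congruent exactly when their maps $D$ differ by a
constant left factor, that is, when they give the same $\xi_\cQ$. The second
half of the proof of Theorem~\ref{t:main} shows that every $\cQ\in V_f$
occurs. If $\cH\not\equiv0$, the quotient of two nonzero elements of $V_f$
is a meromorphic function that is real on an open set, hence a real
constant.
\end{proof}

An immersion $\tf$ is a \emph{second order deformation} of $f$ if there is
a smooth family of affine symplectic transformations $S_m$, $m\in M$, such
that $S_m\circ f$ and $\tf$ have the same 2-jet at $m$.

\begin{corollary}
An elliptic Lagrangian immersion $\tf$ is a second order deformation of $f$
if and only if it has the same Fubini cubic form.
\end{corollary}

\begin{proof}
If the cubic forms agree, take $S_m(X)=\tf(m)+D(m)(X-f(m))$. Conversely,
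$F$ and $G$ depend only on the 2-jet and are invariant under congruence, so
Lemma~\ref{l:elliptic} applies.
\end{proof}

\section{Examples}\label{s:ex}

Let $M=\C$. We first consider complex curves. With $e_1,\dots,e_4$ the
standard basis, put $v_1=e_1+ie_2$ and $v_2=e_3-ie_4$, so that
$\Omega(v_1,v_2)=2$ and $\Omega(v_j,\bar v_k)=0$. Any entire functions
$u_1,u_2$ with $u_1u_2'-u_2u_1'=1$ define a Lagrangian immersion
\[
 \tf=\re\int(u_1v_1+u_2v_2)\,dz
\]
with $G=0$, $\cF=dz^3$ and $\cH=0$. Let $f$ be the parabola given by
$u_1=1$, $u_2=z$. Since $f_{zzz}=0$, differentiating $\tf_{zz}=Df_{zz}$
gives $\tf_{zzz}=qDNf_{zz}=q\tf_z$. So the class that
Corollary~\ref{c:family} assigns to $q\,dz^2$ is obtained by solving
$u''=qu$.

For an example with $\cH\ne0$, take $n>0$, put $\kappa=\sqrt{n^2+4}$ and
$c(y)=(\cos ny,\sin ny)$, and define
\[
 f^n=\Big(e^{(2+\kappa)x}c(y),\ \frac{e^{(2-\kappa)x}}{\kappa n^2}\,c(y)\Big)
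 \in\R^2\times\R^2 .
\]
Direct differentiation shows that $f=f^n$ is an immersion satisfying
\[
 \Omega(f_x,f_y)=0,\qquad f_{z\zb}=f_x,\qquad
 \Omega(f_x,f_{xx})=2e^{4x},\qquad \Omega(f_y,f_{xx})=0 .
\]
The second equation gives $G=0$, and the last two then give $F=e^{4x}$ for
every $n$. Surfaces with this cubic form also appear in
\cite[Section~5]{MN}. Here $\cH$ is a positive multiple of $dz^2$, so
$V_f=\R\,dz^2$. For real $q$ we have $\xi_\cQ(\partial_y)f_{yy}=-qf_y$.
Since $f_{yyy}=-n^2f_y$, differentiating $\tf_{yy}=Df_{yy}$ yields
$\tf_{yyy}=-(n^2+q)\tf_y$. Hence $f^k$ corresponds to
$\cQ=(k^2-n^2)\,dz^2$, and the immersions $f^n$ are pairwise noncongruent.

\end{document}
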